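\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1^\vee,#2\rangle}

\begin{document}

\title{Root systems of quivers and birational Weyl group actions in cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A balanced oriented cycle in a quiver defines a birational involution, called a reflection. Masuda, Okubo and Tsuda proved braid relations between reflections for three kinds of configurations of cycles, and built from them Weyl group actions of $q$-Painlev\'e type. We determine all relations among reflections, for every quiver and for cycles in arbitrary seeds. The product of two distinct reflections has order $2$, $3$, $4$, $6$ or $\infty$, according to an explicit count of edges. Any set of reflections generates the Weyl group of a generalized Cartan matrix, and this group acts faithfully on the parameters. The cluster modular group splits over the subgroup generated by all reflections. For quivers without isolated vertices, we show that no other nontrivial cluster transformation of finite order fixes a real positive hypersurface, and we find the degree of every element of a finitely generated reflection group up to a bounded factor. In affine type the degrees grow exactly quadratically.
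\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\it 2020 Mathematics Subject Classification} 13F60, 14E07, 20F55, 39A13.}
\footnotetext{{\it Keywords}: cluster algebra, birational Weyl group action, root system, degree growth, $q$-Painlev\'e equation.}

\tableofcontents

\section{Introduction}

Discrete Painlev\'e equations arise as translations in affine Weyl groups acting birationally on families of rational surfaces \cite{Sakai}, and similar actions exist on certain rational varieties of higher dimension \cite{TT}. In these constructions the Weyl group is recognized through its linear action on a Picard lattice. The second-order $q$-Painlev\'e equations and their symmetries can also be obtained from mutations of quivers \cite{BGM,Mizuno}. When the exchange matrix has rank two, the two descriptions are linked by the geometry of surfaces with an anticanonical cycle; see \cite{GHK,Zhou,Bousseau}.

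In higher rank, the main source of Weyl group actions is a sequence of mutations $R_C$ attached to an oriented cycle $C$. It appeared in \cite{Bucher,ILP} and was studied by Goncharov--Shen \cite{GS}. Inoue--Ishibashi--Oya \cite{IIO} used it to embed each symmetrizable Kac--Moody Weyl group in the cluster modular group of a particular weighted quiver, and Choi \cite{Choi} recently applied it to the quivers of the symplectic groupoid. Masuda--Okubo--Tsuda \cite{MOT} considered general quivers. They showed that $R_C$ preserves the quiver exactly when $C$ is \emph{balanced}. They then proved that $R_CR_{C'}$ has order two when the cycles cross in a prescribed way, and order three when they are joined by a hinge or a ladder. This leaves open which relations hold for other pairs of cycles, and whether three or more reflections can satisfy additional relations.

We settle both questions for all quivers, allowing the cycles to lie in different seeds. Our results are the following.
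\begin{enumerate}
\item Two distinct reflections have a product of order $2$, $3$, $4$, $6$ or $\infty$. For two cycles in one quiver, the order is read off from a count of edges (Theorem~\ref{thm:pair} and Corollary~\ref{cor:pair}).
\item Every set of reflections generates the Weyl group of a generalized Cartan matrix. A word in reflections is the identity as soon as it fixes the parameters, that is, the Casimir monomials (Theorem~\ref{thm:main}). The cluster modular group is a semidirect product of the group generated by all reflections and a group that acts on it by diagram automorphisms (Theorem~\ref{thm:split}).
\item Suppose that the quiver has no isolated vertex. Then the reflections are the only nontrivial cluster transformations of finite order that fix pointwise a hypersurface of the positive real locus (Theorem~\ref{thm:only}).
\item Under the same assumption, let $w$ range over a group generated by finitely many reflections. The degree of $w$ in the dynamical variables equals $1+\hgt(\rho-w^{-1}\rho)$ up to a bounded factor, where $\rho$ is the Weyl vector (Theorem~\ref{thm:degree}). In particular, translations in affine type have quadratic degree growth in every dimension.
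\end{enumerate}
For second-order discrete Painlev\'e equations, quadratic growth was derived by Takenawa \cite{Takenawa} from spaces of initial conditions. Entropy bounds for sign-stable mutation loops were given by Ishibashi--Kano \cite{IK}. We need neither a space of initial conditions nor sign stability.

The proofs rest on one observation. A reflection multiplies all cluster variables by powers of a single rational function, and the exponents form its \emph{root}. If exponents of both signs occur in some seed, the Laurent phenomenon forces that function to be a monomial. It follows that a reflection is determined by its root, and that the roots divide into positive and negative ones. No mutation sequence has to be traced to prove a braid relation.

Section~\ref{sect:prelim} collects the facts on cluster algebras that we quote. Section~\ref{sect:roots} introduces roots and relates them to cycles, and Section~\ref{sect:rel} determines the relations. Section~\ref{sect:ex} gives examples, which recover the relations of \cite{MOT} and show that result 2 is sharp. Section~\ref{sect:deg} treats degrees.

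\section{Preliminaries from cluster algebras}\label{sect:prelim}

Let $Q$ be a quiver on the vertices $1,\dots,N$ with no loops and no oriented $2$-cycles. Let $B=(b_{ij})$ be its signed adjacency matrix, so that $b_{ij}>0$ counts the edges $i\to j$. Put $[a]_+=\max\{a,0\}$, and let $e_1,\dots,e_N$ be the standard basis of $\Z^N$. We start from the triple $t_0=(B,x,y)$, where $x$ and $y$ are two $N$-tuples of indeterminates. The mutation $\mu_k$ acts by
\begin{gather*}
b'_{ij}=\begin{cases}-b_{ij}&(k\in\{i,j\}),\\ b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}&(k\notin\{i,j\}),\end{cases}\\
x_k'=\frac1{x_k}\Big(\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}\Big),\qquad y_k'=\frac1{y_k},\\
x_i'=x_i,\qquad y_i'=y_iy_k^{[b_{ki}]_+}(1+y_k)^{-b_{ki}}\qquad(i\ne k).
\end{gather*}
A \emph{seed} $t=(B_t,x_t,y_t)$ is a triple obtained from $t_0$ by mutations and permutations of the labels. We write $b_{ij;t}$, $x_{i;t}$ and $y_{i;t}$ for its entries, and put $\hat y_j=\prod_i x_i^{b_{ij}}$. All the variables are subtraction-free expressions in the initial ones. We use the following known facts.

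\begin{itemize}
\item[(F1)] \emph{Laurent phenomenon} \cite{FZ1}. For any seeds $t$ and $t'$ we have $x_{i;t'}\in\Z[x_t^{\pm1}]$.
\item[(F2)] \emph{Synchronicity} \cite[Section 5]{Nakanishi}. Each of the tuples $x_t$ and $y_t$ determines the seed $t$.
\item[(F3)] \emph{Separation formulae} \cite{FZ4}. There are polynomials $F_{i;t}\in\Z[y]$ such that
\[
x_{i;t}=(\text{Laurent monomial in }x)\,F_{i;t}(\hat y),\qquad
y_{j;t}=(\text{Laurent monomial in }y)\prod_iF_{i;t}(y)^{b_{ij;t}}.
\]
They have constant term $1$ \cite{DWZ} and nonnegative coefficients \cite{LS}. Moreover, $y_{j;t}|_{y=\hat y}=\prod_i x_{i;t}^{b_{ij;t}}$ by \cite[Proposition 3.9]{FZ4}.
\item[(F4)] Those among $F_{1;t},\dots,F_{N;t}$ that differ from $1$ are irreducible and pairwise distinct \cite[Theorems 6.1 and 6.2]{CKQ}.
\end{itemize}

A seed $t$ with $B_t=B$ defines automorphisms $x\mapsto x_t$ of $\Q(x)$ and $y\mapsto y_t$ of $\Q(y)$, which we denote by one letter $g$. Under composition of field automorphisms these form the \emph{cluster modular group} $\Gamma_Q$. It is the group $G_Q$ of \cite{MOT} with the inversion left out. By (F2), each of its two actions is faithful. It acts on seeds by $gt=(B_t,g(x_t),g(y_t))$, commuting with mutations and permutations. Two seeds with the same matrix are related by exactly one element of $\Gamma_Q$. The action on $\Q(y)$ preserves the Poisson bracket $\{y_i,y_j\}=b_{ij}y_iy_j$.

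Let $K=\ker B\cap\Z^N$ and $K_\R=K\otimes\R$. The monomials $y^m$ with $m\in K$ are the \emph{parameters}. Each of them is a monomial in every seed:
\[
y^m=\prod_i y_{i;t}^{m_{i;t}},\qquad m_t:=(m_{i;t})_i\in\ker B_t\cap\Z^N .
\]
Indeed, the mutation rule shows that $\mu_k$ changes only the $k$th coordinate, by
\begin{equation}\label{eq:mutm}
m_k'=-m_k+\sum_j[b_{kj}]_+m_j;
\end{equation}
see \cite[Lemma 6.1]{MOT}. The map $m\mapsto m_t$ is an isomorphism of lattices. The group $\Gamma_Q$ acts on $K$ by $g(y^m)=y^{gm}$, and
\begin{equation}\label{eq:equiv}
(gm)_{gt}=m_t .
\end{equation}

The same lattice grades the $x$-variables (cf.\ \cite{Grabowski}). Call a nonzero $f\in\Q(x)$ \emph{homogeneous} if, for each $m\in K$, there is an integer $\wt_mf$ with
\[
f(\lambda^{m_1}x_1,\dots,\lambda^{m_N}x_N)=\lambda^{\wt_mf}f(x).
\]
The two monomials in an exchange relation have equal weights, because $B_tm_t=0$. So \eqref{eq:mutm} shows that every cluster variable is homogeneous, with $\wt_mx_{i;t}=m_{i;t}$. Note also that $\wt_m\hat y_j=0$.

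\section{Roots and reflections}\label{sect:roots}

\begin{dfn}
An element $\alpha\in K$ is a \emph{root} if $\alpha_t=e_i-e_j$ for some seed $t$ and some $i\ne j$. The set of roots is denoted by $\Phi$.
\end{dfn}

In this situation the $i$th and $j$th columns of $B_t$ agree, so the transposition $(i,j)$ preserves $B_t$. Let $R\in\Gamma_Q$ be the element that sends $t$ to $(i,j)t$, and let $P=x_{j;t}/x_{i;t}$. We call $R$ a \emph{reflection}. We have $R(x_{k;t})=x_{k;t}P^{\alpha_{k;t}}$ for all $k$. Writing a homogeneous function as a quotient of homogeneous polynomials in $x_t$, we obtain
\begin{equation}\label{eq:scale}
R(f)=f\,P^{\wt_\alpha f}\qquad\text{for every homogeneous }f.
\end{equation}

\subsection{Sign-coherence of roots}

\begin{lemma}\label{lemma:key}
Let $R\in\Gamma_Q$ be any element of order two that satisfies \eqref{eq:scale} for some primitive vector $\alpha\in K$ and some $P\in\Q(x)$. Let $t$ be a seed, and assume one of the following:
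\begin{itemize}
\item[\rm(a)] $\alpha_t$ has both a positive and a negative entry;
\item[\rm(b)] $Q$ has no isolated vertex, and $P$ is a unit of $\Q[x_t^{\pm1}]$.
\end{itemize}
Then $\alpha_t=e_i-e_j$ for some $i\neq j$, and we have $P=x_{j;t}/x_{i;t}$ and $Rt=(i,j)t$.
\end{lemma}

\begin{proof}
We omit the suffix $t$. The functions $R(x_k)=x_kP^{\alpha_k}$ are cluster variables, so they lie in $\Z[x^{\pm1}]$ by (F1). In case (a), this integrally closed ring contains a positive and a negative power of $P$, so $P$ is a unit in it. In both cases, therefore, $P=cx^u$ with $u\in\Z^N$ and $c\in\Q^\times$, and $c=\pm1$ in case (a). Thus
\[
R(x_k)=c^{\alpha_k}x^{Ue_k},\qquad U=1+u\,{}^{\rm T}\alpha .
\]

Rewrite $R(x_k)$ in the variables of the seed $\mu_l(t)$. It becomes $c^{\alpha_k}$ times a Laurent monomial times $(x_lx_l')^{U_{lk}}$, where $x_lx_l'$ stands for the exchange binomial. This binomial is not a unit in the Laurent polynomial ring over $\Z$. If $l$ is not isolated, it is not a unit over $\Q$ either. Hence (F1) gives $U_{lk}\ge0$.

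Since $R^2=\id$, we have $U^2=1$. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. As $U-1$ has rank at most one, $U$ is the identity or a transposition.

Each $c^{\alpha_k}$ is positive, since cluster variables are subtraction-free. If $U=1$, then $R^2=\id$ gives $c^{\alpha_k}=1$ for all $k$, and so $R=\id$, which is excluded. Thus $U$ is a transposition $(i,j)$. Because $\alpha$ is primitive, we may name the indices so that $\alpha=e_i-e_j$ and $u=e_j-e_i$. Now $R(x_i)=cx_j$ and $R(x_j)=c^{-1}x_i$ have positive integer coefficients, so $c=1$. Finally, $Rt=(i,j)t$ by (F2).
\end{proof}

\begin{prop}\label{prop:root}
Let $\alpha$ be a root.
\begin{itemize}
\item[\rm(i)] The reflection $R=R_\alpha$ and the function $P=P_\alpha$ depend only on $\alpha$, and not on the seed used to define them.
\item[\rm(ii)] Define $\pair{\alpha}{m}=-\wt_mP_\alpha$. For $m\in K$ and $g\in\Gamma_Q$, the vector $g\alpha$ is a root, and
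\begin{gather*}
R_\alpha m=m-\pair{\alpha}{m}\alpha,\qquad \pair{\alpha}{\alpha}=2,\qquad R_{-\alpha}=R_\alpha,\\
gR_\alpha g^{-1}=R_{g\alpha},\qquad \pair{(g\alpha)}{gm}=\pair{\alpha}{m}.
\end{gather*}
\item[\rm(iii)] In every seed $t$, either $\alpha_t\ge0$, or $\alpha_t\le0$, or $\alpha_t=e_i-e_j$ for some $i\neq j$.
\end{itemize}
\end{prop}

\begin{proof}
Roots are primitive. So (i) and (iii) follow from Lemma~\ref{lemma:key}(a), applied to the pair $(R,P)$ built from any one seed. For (ii), take a seed with $\alpha_t=e_i-e_j$. There $\pair{\alpha}{m}=m_{i;t}-m_{j;t}$, and $R_\alpha$ exchanges these two coordinates. The remaining statements follow from $(g\alpha)_{gt}=e_i-e_j$, which is \eqref{eq:equiv}.
\end{proof}

Define the \emph{height} of $m\in K$ in the initial seed by
\[
h(m)=m_1+2m_2+\dots+Nm_N .
\]
By Proposition~\ref{prop:root}(iii), $h$ does not vanish on $\Phi$. Let $\Phi_+$ be the set of roots of positive height. A positive root is either a nonnegative vector or $e_i-e_j$ with $i>j$.

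\begin{lemma}\label{lemma:finite}
Each $g\in\Gamma_Q$ sends only finitely many positive roots to negative roots.
\end{lemma}

\begin{proof}
Let $t'=\mu_k(t)$, and let $\alpha$ be a root with $\alpha_t\ge0$ and $\alpha_{t'}\not\ge0$. The two vectors differ only in the $k$th entry. By Proposition~\ref{prop:root}(iii), either $\alpha_{t'}=e_i-e_k$ for some $i$, or $\alpha_t=e_k$. So there are only finitely many such roots.

Now join $t_0$ to $g^{-1}t_0$ by finitely many mutations and permutations. All but finitely many positive roots $\alpha$ are nonnegative vectors in every seed on this path. For these, $(g\alpha)_{t_0}=\alpha_{g^{-1}t_0}\ge0$.
\end{proof}

\subsection{The root and coroot of a balanced cycle}

Let $C=(1\to2\to\dots\to n\to1)$ be an induced subgraph of $Q$, with $n\ge2$ and labels read modulo $n$. For $n=2$ this means a pair of non-adjacent vertices. Following \cite{MOT}, we call $C$ \emph{balanced} if each vertex outside $C$ has as many edges to $C$ as from $C$. Equivalently,
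\[
\alpha_C:=e_1+\dots+e_n\in K .
\]
The transformation studied in \cite{GS,MOT} is
\[
R_C=M^{-1}\circ(n-1,n)\circ M,\qquad M=\mu_{n-1}\circ\dots\circ\mu_1 .
\]

For a vertex $v$ outside $C$, there are unique integers $\nu_k(v)\ge0$ $(k\in\Z/n\Z)$ such that
\[
b_{kv}=\nu_k(v)-\nu_{k+1}(v),\qquad \min_k\nu_k(v)=0 .
\]
In other words, $v$ is attached to $C$ by $\nu_k(v)$ copies of the wedge $k\to v\to k-1$, for each $k$. Put $\varphi_k=1+\sum_{j=1}^{n-1}y_{k+1}\cdots y_{k+j}$. By \cite[Theorem 7.7]{GS} and \cite[Proposition 3.10]{MOT},
\begin{equation}\label{eq:RC}
R_C(y_k)=\frac{\varphi_{k-1}}{y_{k+1}\varphi_{k+1}}\quad(k\in C),\qquad
R_C(y_v)=y_v\prod_{k\in C}\Big(\frac{y_k\varphi_k}{\varphi_{k-1}}\Big)^{\nu_k(v)}\quad(v\notin C).
\end{equation}

\begin{prop}\label{prop:cycle}
For a balanced cycle $C$, the vector $\alpha_C$ is a root and $R_C=R_{\alpha_C}$. For every $k\in C$ and $m\in K$,
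\begin{equation}\label{eq:coroot}
\pair{\alpha_C}{m}=m_{k-1}+m_k-\sum_{v\notin C}\nu_k(v)\,m_v .
\end{equation}
Conversely, every root equals $\alpha_C$ for a balanced cycle $C$ in some seed.
\end{prop}

\begin{proof}
If $n\ge3$, the mutation $\mu_1$ turns $\{2,\dots,n\}$ into an induced cycle, and by \eqref{eq:mutm} it turns the first coordinate of $\alpha_C$ into $0$. If $n=2$, it turns that coordinate into $-1$. By induction, $\alpha_C$ has coordinates $e_n-e_{n-1}$ in the seed $Mt_0$. This proves the first assertion. Conversely, $\mu_j$ turns $e_i-e_j$ into $e_i+e_j$, which belongs to a balanced cycle of length two.

By \eqref{eq:RC}, $R_C(y^m)$ is a Laurent monomial times a product of powers of the $\varphi_l$. We know that $R_C(y^m)$ is itself a Laurent monomial, and each $\varphi_l$ has constant term $1$. So that product equals $1$. Comparing the exponents of $y_k$ gives
\[
m_k-\pair{\alpha_C}{m}=-m_{k-1}+\sum_{v\notin C}\nu_k(v)m_v .\qedhere
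\]
\end{proof}

\begin{remark}
For a cycle, formula \eqref{eq:scale} goes back to \cite[Section 7]{GS}, where $P_{\alpha_C}$ is computed explicitly. It implies that $R_C$ fixes every $\hat y_j$. For the quivers of \cite{IIO}, this property and the linear action on a root lattice of Casimirs were established there. The point of Proposition~\ref{prop:root} is that the root determines the reflection, and keeps a definite sign, across all seeds of any quiver.
\end{remark}

\subsection{Characterization of reflections}

Every $g\in\Gamma_Q$ defines a real analytic diffeomorphism $y\mapsto g(y)$ of $\R_{>0}^N$. By a hypersurface we mean a nonempty smooth submanifold of codimension one.

\begin{thm}\label{thm:only}
Suppose that $Q$ has no isolated vertex, and let $g\in\Gamma_Q$ be a nontrivial element of finite order. Then $g$ fixes a hypersurface of $\R_{>0}^N$ pointwise if and only if $g$ is a reflection.
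\end{thm}

\begin{proof}
The reflection $R_\alpha$ exchanges two coordinates $y_{i;t}$ and $y_{j;t}$, so it fixes the hypersurface $y^\alpha=1$.

Conversely, let $g$ fix a hypersurface $S$ pointwise, and take a point of $S$. A diffeomorphism of finite order is linearizable near a fixed point. So the differential of $g$ there is a linear reflection, and $g^2=\id$.

Identify the cotangent space with $\R^N$ by $m\mapsto d\log y^m$. The induced linear map preserves the skew form $B$, and it restricts to $g$ on $K_\R$. Its $(-1)$-eigenvector is orthogonal under $B$ both to itself and to the fixed hyperplane. Hence this eigenvector lies in $K_\R$. The $(-1)$-eigenspace of $g$ in $K_\R$ is therefore a line $\R\alpha$, and we may take $\alpha\in K$ primitive.

From $g(y^\alpha)=y^{-\alpha}$ we see that $S$ is an open part of $\{y^\alpha=1\}$. By analyticity, $g$ fixes this whole set pointwise. The set contains all points $\hat y(x)$ with $x>0$. By (F3), it follows that $\prod_ig(x_i)^{b_{ij}}=\prod_ix_i^{b_{ij}}$ for all $j$.

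Write $u=\log x\in\R^N$ and $\gamma(u)=\log g(x)$. We have just shown that $\tau=\gamma(u)-u$ lies in $K_\R$. By \eqref{eq:equiv}, $\wt_mg(x_k)=(g^{-1}m)_k=(gm)_k$. So $\gamma(u+m)=\gamma(u)+gm$ for $m\in K_\R$, and
\[
u=\gamma(\gamma(u))=\gamma(u+\tau)=u+\tau+g\tau .
\]
Hence $\tau\in\R\alpha$ for every $u$. Choose integers $n_k$ with $\sum n_k\alpha_k=1$, and put $P=\prod_k(g(x_k)/x_k)^{n_k}$. Then $g(x_k)=x_kP^{\alpha_k}$, so $g$ satisfies \eqref{eq:scale}.

Finally, $\alpha_{gt_0}=-\alpha_{t_0}$. Suppose that $\alpha$ had entries of only one sign in every seed along a path from $t_0$ to $gt_0$. Some mutation $\mu_k$ would then reverse that sign, which forces $\alpha_t=\pm e_k$ there. The vertex $k$ would be isolated in $B_t$, and so $Q$ would have an isolated vertex. Therefore Lemma~\ref{lemma:key}(a) applies in some seed, and $g=R_\alpha$.
\end{proof}

\section{Relations of reflections}\label{sect:rel}

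In this section $Q$ is an arbitrary quiver.

\subsection{Two reflections}

Let $\alpha\ne\pm\beta$ be roots. They are linearly independent, since both are primitive. Put
\[
p=\pair{\alpha}{\beta},\qquad q=\pair{\beta}{\alpha},\qquad T=R_\alpha R_\beta .
\]
Then
\begin{equation}\label{eq:T}
T\alpha=(pq-1)\alpha-q\beta,\qquad T\beta=p\alpha-\beta .
\end{equation}
The restriction $\bar T$ of $T$ to the plane $\R\alpha+\R\beta$ has determinant $1$ and trace $pq-2$.

\begin{thm}\label{thm:pair}
Either $p=q=0$ or $pq>0$. The order of $R_\alpha R_\beta$ in $\Gamma_Q$ is as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
pq&0&1&2&3&\ge4\\ \hline
\text{\rm order}&2&3&4&6&\infty
\end{array}
\end{equation}
\end{thm}

\begin{proof}
Suppose that $pq\le0$ and $(p,q)\ne(0,0)$. Then $-\bar T$ has positive eigenvalues $\lambda^{\pm1}$ and is not the identity, so $\bar T$ has infinite order. Hence the roots $T^n\gamma$ $(n\in\Z)$ are pairwise distinct for $\gamma=\alpha$ or for $\gamma=\beta$. The nonzero numbers $(-1)^nh(T^n\gamma)$ have the form $c\lambda^n+c'\lambda^{-n}$ or $c+c'n$. Their sign is therefore constant for large $n$. So $T$ makes infinitely many positive roots negative, contrary to Lemma~\ref{lemma:finite}. This proves the first claim.

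By \eqref{eq:T}, the order $r$ of $\bar T$ is given by the table. It remains to prove $T^r=\id$ when $r$ is finite. We use $R_\alpha TR_\alpha=T^{-1}$ and Proposition~\ref{prop:root}(ii).

If $r$ is even, then $T^{r/2}\alpha=-\alpha$. So $T^{r/2}$ commutes with $R_\alpha$, and $T^{r/2}=T^{-r/2}$. If $r=3$, then $T\alpha=\pm\beta$. So $R_\beta=TR_\alpha T^{-1}=T^2R_\alpha$, while also $R_\beta=T^{-1}R_\alpha$. Hence $T^3=\id$.
\end{proof}

For balanced cycles $C$ and $C'$ of $Q$, formula \eqref{eq:coroot} gives
\begin{equation}\label{eq:aCC}
a(C,C'):=\pair{\alpha_C}{\alpha_{C'}}=\#\big(\{k-1,k\}\cap C'\big)-\sum_{v\in C'\setminus C}\nu_k(v).
\end{equation}
Here $k-1\to k$ is any edge of $C$, and the sum counts the wedges over that edge that pass through vertices of $C'$.

\begin{cor}\label{cor:pair}
For any two distinct balanced cycles $C$ and $C'$, the order of $R_CR_{C'}$ is given by \eqref{eq:table} with $pq=a(C,C')\,a(C',C)$.
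\end{cor}

The next lemma lets us simplify a set of generators.

\begin{lemma}\label{lemma:reduce}
If $\alpha$ and $\beta$ are distinct positive roots with $p,q>0$, then
\[
|h(R_\alpha\beta)|<h(\beta)\qquad\text{or}\qquad |h(R_\beta\alpha)|<h(\alpha).
\]
\end{lemma}

\begin{proof}
Put $a=h(\alpha)$ and $b=h(\beta)$. The two inequalities read $pa<2b$ and $qb<2a$. Suppose that both fail, so that $pq\ge4$. The numbers $u_n=h(T^n\alpha)$ satisfy
\[
u_{n+1}-2u_n+u_{n-1}=(pq-4)u_n ,
\]
and
\[
u_0=a,\qquad u_{-1}=qb-a\ge a,\qquad u_1=q(pa-b)-a\ge qb-a\ge a .
\]
By induction in both directions, $u_n\ge a$ for all $n\in\Z$. The coefficient of $\beta$ in $T^n\alpha$ obeys the same recursion, with values $0$ and $-q$ at $n=0$ and $n=1$. It is therefore strictly decreasing for $n\ge0$. So the $T^n\alpha$ form an infinite set of positive roots. But $R_\alpha T^n\alpha=-T^{-n}\alpha$ is negative for every $n$, contrary to Lemma~\ref{lemma:finite}.
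\end{proof}

\subsection{Arbitrary sets of reflections}

Let $\Sigma\subset\Phi$ be any set of roots, and let $W\subset\Gamma_Q$ be generated by their reflections. Put $\Psi=W\Sigma$ and $\Psi_+=\Psi\cap\Phi_+$. A subset $\Delta\subset\Psi_+$ is a \emph{base} if its reflections generate $W$, if $W\Delta=\Psi$, and if $\pair{\alpha}{\beta}\le0$ for all distinct $\alpha,\beta\in\Delta$. This notion is modelled on the canonical generators of reflection subgroups of Coxeter groups \cite{Deodhar,Dyer}, although here no ambient Coxeter group is given in advance.

\begin{prop}\label{prop:base}
A base exists. If $\Sigma$ is finite, there is a base with at most $\#\Sigma$ elements.
\end{prop}

\begin{proof}
First let $\Sigma$ be finite, and change signs so that $\Sigma\subset\Phi_+$. Suppose that two distinct elements have positive pairing. By Theorem~\ref{thm:pair} and Lemma~\ref{lemma:reduce}, we can name them $\alpha$ and $\beta$ so that $|h(R_\alpha\beta)|<h(\beta)$. Replace $\beta$ by whichever of $\pm R_\alpha\beta$ is positive. This preserves $W$ and $\Psi$, and it lowers the sum of the heights. After finitely many steps we reach a base.

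In general, let $\Delta$ consist of those $\alpha\in\Psi_+$ that cannot be written as $\pm R_\gamma\gamma'$ with $\gamma,\gamma'\in\Psi_+$ both of height less than $h(\alpha)$. By induction on the height, every element of $\Psi$ is the image of an element of $\Delta$ under a product of reflections $R_\alpha$ with $\alpha\in\Delta$. This gives the first two conditions.

Suppose that distinct $\alpha,\beta\in\Delta$ have $p,q>0$, and let $a=h(\alpha)\le b=h(\beta)$.

If $pa<2b$, then $a<b$, since otherwise $p=1$ and the root $\beta-\alpha$ would have height zero. Also $|h(R_\alpha\beta)|<b$. So $\beta=R_\alpha(R_\alpha\beta)$ contradicts $\beta\in\Delta$.

If $pa\ge2b$, then $qb<2a$ by Lemma~\ref{lemma:reduce}, so $q=1$. The root $\gamma=-R_\beta\alpha=\beta-\alpha$ has height $c=b-a$ with $0<c<a$, and $p\ge2b/a>2$. Since $R_\beta$ exchanges $\gamma$ and $-\alpha$, we have
\[
\pair{\gamma}{\alpha}=\pair{\alpha}{\gamma}=p-2>0 .
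\]
Lemma~\ref{lemma:reduce} gives $(p-2)c<2a$ or $(p-2)a<2c$, and the second inequality implies the first. Hence $|h(R_\gamma\alpha)|<a$, and $\alpha=R_\gamma(R_\gamma\alpha)$ contradicts $\alpha\in\Delta$.
\end{proof}

Let $\Delta=\{\alpha_i\}_{i\in I}$ be a base, and put $a_{ij}=\pair{\alpha_i}{\alpha_j}$. By Theorem~\ref{thm:pair}, $A=(a_{ij})$ is a generalized Cartan matrix. Its Weyl group $W(A)$ is the Coxeter group on generators $s_i$ in which the order of $s_is_j$ is given by \eqref{eq:table} with $pq=a_{ij}a_{ji}$. It acts on the free lattice $L=\bigoplus_i\Z\epsilon_i$ by $s_i\epsilon_j=\epsilon_j-a_{ij}\epsilon_i$. Put $L_+=\sum_i\Z_{\ge0}\epsilon_i$.

We recall three facts from \cite[Chapter 3]{Kac}; for infinite $I$ they follow by restriction to finite subsets.
\begin{itemize}
\item Every real root $w\epsilon_i$ lies in $L_+$ or in $-L_+$.
\item The element $ws_i$ is shorter than $w$ if and only if $w\epsilon_i\in-L_+$.
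\item The number of positive real roots that $w$ makes negative is the length of $w$.
\end{itemize}
Define $\pi:L\to K$ by $\pi(\epsilon_i)=\alpha_i$. This map need not be injective.

\begin{thm}\label{thm:main}
For any quiver $Q$ and any set of roots $\Sigma$, the following hold.
\begin{itemize}
\item[\rm(i)] The assignment $s_i\mapsto R_{\alpha_i}$ is an isomorphism $W(A)\to W$.
\item[\rm(ii)] $W$ acts faithfully on the sublattice of $K$ spanned by $\Delta$. In particular, a product of reflections is the identity transformation if and only if it fixes all the parameters.
\item[\rm(iii)] $\pi$ maps the positive real roots of $A$ bijectively onto $\Psi_+$, and the base $\Delta$ is unique.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:pair}, the assignment defines a surjective homomorphism $\phi:W(A)\to W$. The map $\pi$ is equivariant with respect to $\phi$, so it sends the real roots onto $\Psi$. It preserves their signs, because every $h(\alpha_i)$ is positive.

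If $w\ne1$, then $w\epsilon_i\in-L_+$ for some $i$. So $\phi(w)\alpha_i$ has negative height, and it differs from $\alpha_i$. This proves (i) and (ii).

Suppose that two positive real roots $w\epsilon_i$ and $w'\epsilon_j$ have the same image $\alpha$. Then $\phi$ sends both $ws_iw^{-1}$ and $w's_jw'^{-1}$ to $R_\alpha$. These two elements coincide by (i), and hence so do the two roots. It follows that $\Delta$ consists exactly of those $\alpha\in\Psi_+$ for which $R_\alpha$ makes only one element of $\Psi_+$ negative. So $\Delta$ is unique.
\end{proof}

\begin{cor}\label{cor:cycles}
Let $C_1,\dots,C_r$ be balanced cycles with $a(C_i,C_j)\le0$ for $i\ne j$. This holds, for instance, whenever the cycles are pairwise disjoint. Then $R_{C_1},\dots,R_{C_r}$ are Coxeter generators of the Weyl group of the matrix $(a(C_i,C_j))$, and they satisfy no further relation.
\end{cor}

\begin{proof}
The roots $\alpha_{C_i}$ already form a base.
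\end{proof}

\subsection{The Weyl group of a quiver}

Now take $\Sigma=\Phi$, and write $W_Q$ and $\Delta_Q$ for the resulting group and base. The group $W_Q$ depends only on the mutation class of $Q$. Let $\Omega_Q\subset\Gamma_Q$ be the stabilizer of $\Phi_+$.

\begin{thm}\label{thm:split}
We have $\Gamma_Q=W_Q\rtimes\Omega_Q$. The group $\Omega_Q$ permutes $\Delta_Q$ and preserves its Cartan matrix.
\end{thm}

\begin{proof}
The subgroup $W_Q$ is normal by Proposition~\ref{prop:root}(ii). It meets $\Omega_Q$ trivially by the proof of Theorem~\ref{thm:main}.

For $g\in\Gamma_Q$, let $n(g)$ be the number of positive roots that $g$ makes negative. It is finite by Lemma~\ref{lemma:finite}. By Theorem~\ref{thm:main}(iii), every positive root is a nonnegative combination of the $\alpha_i$, and $R_{\alpha_i}$ permutes $\Phi_+\setminus\{\alpha_i\}$. So if all the $g\alpha_i$ are positive, then $g\in\Omega_Q$. If some $g\alpha_i$ is negative, then $n(gR_{\alpha_i})=n(g)-1$. Induction gives $g\in\Omega_QW_Q$.

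Finally, an element of $\Omega_Q$ preserves the pairing and sends a base to a base. The base is unique, so it is permuted.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Crossings, hinges and ladders}

Let $C=(1\to\dots\to n\to1)$ and $C'=(\underline1\to\dots\to\underline m\to\underline1)$. We evaluate \eqref{eq:aCC} for the three configurations of \cite[Section 4]{MOT}.
\begin{itemize}
\item At a crossing vertex $k$, the successor of $k$ on $C'$ forms the only wedge over $k-1\to k$. So $a(C,C')=1-1=0$.
\item For a hinge $1\to\underline m\to n\to\underline1\to1$, the only wedge over $n\to1$ passes through $\underline m$. So $a(C,C')=-1$.
\item For a ladder $\underline k\to k\to\underline{k-1}$, the only wedge over $k-1\to k$ passes through $\underline{k-1}$. So $a(C,C')=-1$.
\end{itemize}
The same values hold with $C$ and $C'$ exchanged. Corollary~\ref{cor:pair} thus gives the orders $2$, $3$ and $3$ found there.

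The toroidal $m\times n$ quiver of \cite[Section 5.3]{MOT} carries two families of parallel cycles, and a third one when $g=\gcd(m,n)>1$. Neighbours within a family have $a=-1$, or $a=-2$ if the family has two members. All other pairs have $a=0$. Each family of roots sums to $(1,\dots,1)$, so $\pi$ is not injective. Nevertheless, Corollary~\ref{cor:cycles} shows that the action of $W(A^{(1)}_{m-1})\times W(A^{(1)}_{n-1})\times W(A^{(1)}_{g-1})$ is faithful, where the last factor is omitted if $g=1$.

Positive pairings also occur. In the oriented square $C=(1\to2\to3\to4\to1)$, the pairs $C_{13}=\{1,3\}$ and $C_{24}=\{2,4\}$ are balanced cycles, and $a(C,C_{13})=a(C_{13},C)=1$. Here $\alpha_C=R_{C_{13}}\alpha_{C_{24}}$, and therefore $R_C=R_{C_{13}}R_{C_{24}}R_{C_{13}}$.

\subsection{Cycles connected with multiple hinges}

The integer $a(C,C')$ is not symmetric in general. The following construction shows that the matrix in Theorem~\ref{thm:main} is subject to no restriction.

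Let $A=(a_{ij})_{i,j=1}^r$ be a generalized Cartan matrix. Take disjoint cycles $C_i$ with vertices $(i,1),\dots,(i,n_i)$, where $n_i\ge2$ and $n_i\ge2|a_{ji}|$ for all $j\ne i$. For $i<j$, join $C_i$ and $C_j$ by the edges
\[
b_{(i,k),(j,l)}=(-1)^{k+l}\qquad(1\le k\le2|a_{ji}|,\ \ 1\le l\le2|a_{ij}|)
\]
and by no others. The case $a_{ij}=a_{ji}=-1$ is a hinge.

\begin{prop}\label{prop:real}
The cycles $C_i$ are balanced, and $a(C_i,C_j)=a_{ij}$.
\end{prop}

\begin{proof}
Let $i\ne j$. A vertex $v$ of $C_j$ that is adjacent to $C_i$ meets it in an even number of edges with alternating directions. So $C_i$ is balanced, and $k\mapsto\nu_k(v)$ takes exactly the values $0$ and $1$. For $v=(j,2l-1)$ and $v'=(j,2l)$ the directions are opposite, and hence $\nu_k(v)+\nu_k(v')=1$. There are $|a_{ij}|$ such pairs, so \eqref{eq:aCC} gives the claim.
\end{proof}

By Corollary~\ref{cor:cycles}, the groups generated by finite sets of reflections are thus exactly the Weyl groups of generalized Cartan matrices of finite size. For comparison, \cite{IIO} treats symmetrizable matrices by means of weighted quivers, and \cite{KNY} gives subtraction-free actions for general $A$ without using mutations.

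\begin{example}
Let $C=\{1,2\}$ and $C'=(3\to4\to5\to6\to3)$, joined by
\[
1\to v\to2\quad(v=3,5),\qquad 2\to v\to1\quad(v=4,6).
\]
Then $a(C,C')=-2$ and $a(C',C)=-1$, so $R_CR_{C'}$ has order $4$. If $C'$ is a hexagon attached in the same alternating way, the order is $6$.
\end{example}

\section{Degree growth on symplectic leaves}\label{sect:deg}

In this section $Q$ has no isolated vertex, and $W$ is generated by finitely many reflections. We keep the notation of Theorem~\ref{thm:main}, so $I$ is finite. We identify $W$ with $W(A)$ and write $P_i=P_{\alpha_i}$.

Let $2\ell$ be the rank of $B$. Choose $u_1,\dots,u_{2\ell}\in\Z^N$ that project to a basis of $\Z^N/K$, and take $z_a=y^{u_a}$ as dynamical variables. The Darboux variables of \cite[Theorem 6.3]{MOT} are one such choice. Then $\Q(y)=\mathbb K(z_1,\dots,z_{2\ell})$, where $\mathbb K$ is the field generated by the parameters.

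The degree of an element of $\mathbb K(z)$ is the larger of the total degrees in $z$ of its numerator and denominator, written in lowest terms. We put $\deg w=\max_a\deg w(z_a)$. For a Laurent polynomial $F$ in $y$, let $\mathcal N(F)\subset\R^N/K_\R$ be its Newton polytope in the variables $z$. We have $\hat y^m=x^{Bm}$. So if $F$ has nonnegative coefficients, the injective map $B:\R^N/K_\R\to\R^N$ sends $\mathcal N(F)$ onto the Newton polytope of $F(\hat y)$ in the variables $x$.

Extend the action of $W$ from $L$ to $E=L\oplus\bigoplus_i\Z\omega_i$ by $s_j\omega_i=\omega_i-\delta_{ij}\epsilon_j$. Put
\[
\rho=\sum_i\omega_i,\qquad \lambda_i(w)=\omega_i-w^{-1}\omega_i .
\]
The vector $\epsilon_j-\sum_ia_{ij}\omega_i$ is fixed by $W$. Hence
\begin{equation}\label{eq:lambda}
w^{-1}\epsilon_j=\epsilon_j-\sum_ia_{ij}\lambda_i(w),\qquad
\lambda_i(s_jw)=\lambda_i(w)+\delta_{ij}\,w^{-1}\epsilon_j .
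\end{equation}
Applied along a reduced word, the second formula shows that $\lambda_i(w)\in L_+$. Let $n_{ik}(w)$ be the $k$th coordinate of $\pi\lambda_i(w)\in K$, and let $\hgt:L\to\Z$ be the sum of the coefficients.

Let $J$ be the set of those $i\in I$ for which $\alpha_i$ has the form $e_k-e_l$ in the initial seed. For $i\in J$, the function $P_i$ is a Laurent monomial. The subgroup $W_J=\langle s_i\mid i\in J\rangle$ consists of permutations of the vertices, so it is finite. For $i\notin J$ we have $\alpha_i\ge0$, so $P_i$ is a Laurent polynomial by \eqref{eq:scale} and (F1). Its Newton polytope $\Pi_i$ is not a point, by Lemma~\ref{lemma:key}(b).

\begin{prop}\label{prop:newton}
For every $w\in W$ and every vertex $k$,
\begin{equation}\label{eq:wx}
w(x_k)=x_k\prod_{i\in I}P_i^{\,n_{ik}(w)} .
\end{equation}
We have $n_{ik}(w)\ge0$ for $i\notin J$. Up to a translation, $B\,\mathcal N(F_{k;wt_0})$ is the Minkowski sum $\sum_{i\notin J}n_{ik}(w)\,\Pi_i$.
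\end{prop}

\begin{proof}
By \eqref{eq:scale}, $s_j(P_i)=P_iP_j^{-a_{ij}}$ and $s_j(x_k)=x_kP_j^{(\alpha_j)_k}$. Applying $s_j$ to the right-hand side of \eqref{eq:wx} therefore raises the exponent of $P_j$ by $(\alpha_j)_k-\sum_ia_{ij}n_{ik}(w)$, and leaves the other exponents unchanged. This agrees with \eqref{eq:lambda}, so \eqref{eq:wx} follows by induction.

Let $i\notin J$. For $v\in W_J$ we have $v\omega_i=\omega_i$, and so $v\lambda_i(w)=\lambda_i(wv^{-1})\in L_+$. Choose $v$ to move $k$ to the largest vertex $k^*$ of its $W_J$-orbit. Then $n_{ik}(w)=n_{ik^*}(wv^{-1})$. Every $\alpha_j$ has a nonnegative $k^*$th coordinate, because for $j\in J$ it equals $e_a-e_b$ with $a>b$ in one orbit. Hence $n_{ik}(w)\ge0$.

The last assertion now follows from \eqref{eq:wx} and (F3).
\end{proof}

For nonnegative quantities, we write $X\asymp Y$ if $c^{-1}Y\le X\le cY$ with a constant $c$ that depends only on $Q$, $W$ and the $u_a$.

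\begin{thm}\label{thm:degree}
For all $w\in W$,
\[
\deg w\asymp1+\hgt(\rho-w^{-1}\rho).
\]
\end{thm}

\begin{proof}
Write $F_k=F_{k;wt_0}$ and $D(w)=\sum_k\diam\mathcal N(F_k)$. Diameters are taken in the maximum norm for the basis $u_a$. We shall use repeatedly that the diameter of a Minkowski sum lies between the maximum and the sum of the diameters of its summands.

\emph{Step 1: $\deg w\asymp1+D(w)$.} By (F3), $w(z_a)=G_+/G_-$, where
\[
G_+=(\text{Laurent monomial})\prod_kF_k^{[(Bu_a)_k]_+},\qquad G_-=\prod_kF_k^{[-(Bu_a)_k]_+}.
\]
By (F4), $G_+$ and $G_-$ are coprime in $\mathbb K[z^{\pm1}]$, which is a localization of $\Q[y]$. So $\deg w(z_a)$ lies between $\delta$ and $2\ell\delta$, where $\delta$ is the diameter of $\mathcal N(G_+)\cup\mathcal N(G_-)$.

Reflections fix every $\hat y_j$, by \eqref{eq:scale}. So (F3) gives $G_+(\hat y)=\hat y^{u_a}G_-(\hat y)$. The coefficients of $G_\pm$ are nonnegative, and therefore $\mathcal N(G_+)=\mathcal N(G_-)+u_a$. Consequently
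\[
\deg w(z_a)\asymp1+\diam\mathcal N(G_+)=1+\diam\mathcal N(G_-).
\]
This common diameter is at most a constant times $D(w)$. It is at least $\diam\mathcal N(F_k)$ whenever $(Bu_a)_k\ne0$. Since no vertex is isolated, every $k$ has such an index $a$. This proves Step 1.

\emph{Step 2: $D(w)\asymp\sum_{i\notin J}\hgt\lambda_i(w)$.} No $\Pi_i$ with $i\notin J$ is a point. So Proposition~\ref{prop:newton} gives $D(w)\asymp\sum_{i\notin J}\sum_kn_{ik}(w)$. For $i\notin J$ the $n_{ik}(w)$ are nonnegative, and hence
\[
\sum_kn_{ik}(w)\asymp h(\pi\lambda_i(w))\asymp\hgt\lambda_i(w).
\]
The second comparison holds because $\lambda_i(w)\in L_+$ and every $h(\alpha_j)$ is positive.

\emph{Step 3: the indices in $J$.} Since $\rho-w^{-1}\rho=\sum_{i\in I}\lambda_i(w)$, it remains to bound its height from above in terms of the indices outside $J$. The vector $\sigma=\sum_{v\in W_J}v\rho$ is fixed by $W_J$. So there are integers $c_i$ such that $\sigma-\sum_{i\notin J}c_i\omega_i$ is fixed by $W$. Then
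\[
\sum_{i\notin J}c_i\lambda_i(w)=\sigma-w^{-1}\sigma=\sum_{v\in W_J}(\rho-w^{-1}v\rho)-\sum_{v\in W_J}(\rho-v\rho).
\]
Each $\rho-w^{-1}v\rho$ lies in $L_+$, and the last sum does not depend on $w$. Keeping only the term $v=1$, we get
\[
\hgt(\rho-w^{-1}\rho)\le\sum_{i\notin J}|c_i|\hgt\lambda_i(w)+\text{const}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:entropy}
Let $w\in W$.
\begin{itemize}
\item[\rm(i)] The limit of $(\deg w^n)^{1/n}$ is the spectral radius of $w^{-1}$ on the lattice of parameters $K$.
\item[\rm(ii)] Suppose that every component of $A$ is of finite or affine type, and that $w$ has infinite order. Then $\deg w^n$ lies between two positive multiples of $n^2$ for all $n\ge1$.
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{eq:lambda} and $\lambda_i(w)\in L_+$, the operator norm of $w^{-1}$ on $E\otimes\R$ is comparable to $1+\hgt(\rho-w^{-1}\rho)$. Hence $\deg w^n\asymp\|w^{-n}\|$. The group $W$ acts trivially on $E/L$, on $\ker\pi$ and on $K/\pi(L)$. So the eigenvalues of $w^{-1}$ other than $1$ are the same on $E$ and on $K$. This gives (i).

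For (ii), the comparison $\deg w^n\asymp\|w^{-n}\|$ allows us to replace $w$ by a power. So we may assume that $w^{-1}$ is trivial in each finite component and is a translation $t_\mu$ in each affine component, with $\mu\ne0$ in at least one of them. In such a component, \cite[(6.5.2)]{Kac} shows that $\hgt(\rho-t_{n\mu}\rho)$ is a quadratic polynomial in $n$. Its leading coefficient is a positive multiple of $|\mu|^2$.
\end{proof}

In particular, whenever balanced cycles and transpositions of vertices generate an affine Weyl group, each nontrivial translation in that group defines a system of difference equations with exactly quadratic degree growth. Its algebraic entropy in the sense of \cite{BV} is therefore zero. This covers the translations in the affine Weyl groups of \cite[Section 5]{MOT}, including those attached to the diagonal cycles of the toroidal quiver, and those of every affine type given by Proposition~\ref{prop:real}.

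\end{document}
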